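\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand\sn{\mathfrak{S}_n}
\newcommand\cale{\mathcal{E}}
\newcommand\cald{\mathcal{D}}
\newcommand\tv{d_{\mathrm{TV}}}

\title{Cutoff for the Hit-and-Run Top-to-Random Shuffle\\ via Sums of Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boardman, Rudolf and Saloff-Coste studied the hit-and-run version of the top-to-random shuffle: choose a depth $j$ uniformly, then rotate the top $j$ cards by a uniform amount. They showed that order $n\log n$ steps mix a deck of $n$ cards in the $\ell^2$ and $\ell^\infty$ distances, and left the behaviour in total variation as an open question. This paper proves that the shuffle has a cutoff at $\frac12 n\log n$, both in total variation and in $\ell^2$. So, in total variation, hit-and-run makes top-to-random asymptotically twice as fast. The $\ell^\infty$ distance has a cutoff at $n\log n$, and the spectral gap is exactly $1/n$. The proof counts eigenvalues without computing them. A multivariate Golden--Thompson inequality controls the bulk of the spectrum, and the remainder is analysed through the motion of a sparse set of marked cards.
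\end{abstract}

\section{Introduction}

\subsection*{Background: top-to-random and its hit-and-run version}

In the \emph{top-to-random shuffle}, one picks a depth $j\in\{1,\dots,n\}$ uniformly and moves the top card to position $j$. By (Aldous and Diaconis, 1986), it has a total variation \emph{cutoff} at $n\log n$: the distance from the uniform distribution tends to $1$ after $(1-\epsilon)n\log n$ steps, and to $0$ after $(1+\epsilon)n\log n$ steps. (Diaconis, Fill and Pitman, 1992) give a detailed analysis, including the eigenvalues.

\emph{Hit-and-run} is a general recipe for accelerating a Markov chain, surveyed in (Andersen and Diaconis, 2007). Instead of taking one step in a random direction, one moves to a random point on the whole line in that direction. For a walk on a group, the lines are the cosets of the cyclic subgroups generated by the steps. So the \emph{hit-and-run top-to-random shuffle} picks $j$ as before, picks $k\in\{0,\dots,j-1\}$ uniformly, and moves the top card to position $j$ a total of $k$ times.

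(Boardman, Rudolf and Saloff-Coste, 2022) asked whether this accelerates mixing significantly. There is reason to hope so, since a typical step displaces a positive fraction of the cards by a distance of order $n$. They proved that the spectrum is non-negative, and that order $n\log n$ steps are necessary and sufficient in $\ell^2$ and $\ell^\infty$. Lower bounds in these strong distances do not imply lower bounds in total variation, and they left that case open.

\subsection*{Mixing times from eigenvalues}

The classical way to locate a cutoff is to compute all the eigenvalues, as (Diaconis and Shahshahani, 1981) did for random transpositions. When no formula is available, the comparison technique of (Diaconis and Saloff-Coste, 1993) transfers estimates from a solved chain. It usually loses a constant factor, so it does not locate a cutoff by itself.

Two slow features suggest the answer for the present shuffle. The bottom card moves only when $j=n$, which gives about $n$ modes decaying at rate $1/n$. A typical pair of neighbouring cards is separated at rate $2/n$, which suggests about $n^2$ modes decaying at that rate. Both families become negligible in $\ell^2$ at time $\frac12n\log n$. The task is to show that nothing else in the spectrum lasts longer.

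\subsection*{A new approach: counting eigenvalues of a sum of projections}

Theorem \ref{thm:main} below proves cutoff at $\frac12n\log n$, within a window of order $n\log\log n$. The argument starts from the fact that the transition matrix is an average of $n$ orthogonal projections, one for each depth. They do not commute. However, the corresponding cyclic groups factorise the symmetric group exactly, and the trace inequality of (Sutter, Berta and Tomamichel, 2017) then bounds the heat trace by that of a product chain. This determines the spectral gap, and disposes of all eigenvalues below $1-c(\log n)^{-20}$.

The eigenvalues closer to $1$ are all visible in the motion of at most $n/(\log n)^{20}$ marked cards. Small isolated clusters of such cards travel very quickly, so a slow mode is essentially a function of the shapes of the clusters. This limits the number of slow modes. Their decay rates are governed by how fast clusters break, and this we estimate with the correct constant.

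The paper is organised as follows. Section \ref{sec:setup} sets up the projections and states the main theorem. Section \ref{sec:gt} proves the trace bound and finds the spectral gap. Section \ref{sec:levels} sorts the eigenvalues according to the number of cards needed to see them, and Section \ref{sec:few} treats those seen by few cards. Section \ref{sec:proof} assembles the upper bound and proves the matching lower bound.

\section{The Shuffle as a Sum of Projections}\label{sec:setup}

Write decks as words, with the top card on the left.

\begin{example}
Start from the deck $abcdef$, and choose $j=5$, $k=2$. Moving the top card to position $5$ twice gives $bcdeaf$ and then $cdeabf$. The net effect is to exchange the packets $ab$ and $cde$.
\end{example}

\begin{defn}
For $0\le k<j\le n$, let $\theta_{k,j}\in\sn$ be the permutation of positions which exchanges the top $k$ cards with the next $j-k$ cards. \emph{Slot} $i$ is the place directly below position $i$. If $k\geq1$, call $\theta_{k,j}$ a \emph{move}, and say that it \emph{cuts} the slots $k$ and $j$.
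\end{defn}

The set $C_j:=\{\theta_{k,j}:0\le k<j\}$ is a cyclic group of order $j$. Define the group algebra elements
\[
R_j:=\frac1j\sum_{\theta\in C_j}\theta,\qquad H:=\sum_{j=1}^n(1-R_j).
\]
In any orthogonal representation of $\sn$, each $R_j$ is an orthogonal projection, so $0\le H\le n$. The quadratic form of $H$ is
\begin{equation}\label{eq:form}
\cale(\varphi):=\langle\varphi,H\varphi\rangle=\frac12\sum_{1\le k<j\le n}\frac1j\,\|\varphi-\theta_{k,j}\varphi\|^2 .
\end{equation}
Accordingly, call $1/j$ the \emph{rate} of the move $\theta_{k,j}$. The transition matrix of the shuffle is $Q=1-H/n$, acting on functions of the deck, that is, in the regular representation.

Let $q_t$ be the law of the deck after $t$ steps from a fixed order. Let $d_p(t)$ be the $\ell^p$ norm of $n!\,q_t-1$ with respect to the uniform probability measure. The total variation distance is $\tv(t)=\frac12d_1(t)\le\frac12d_2(t)$. All logarithms are natural.

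\begin{thm}\label{thm:main}
For every $n\ge2$, the second largest eigenvalue of $Q$ is $1-\frac1n$. Furthermore, as $n\to\infty$:
\begin{enumerate}
\item[(i)] if $t\ge\frac12n\log n+11n\log\log n$, then $d_2(t)\to0$ and $\tv(t)\to0$;
\item[(ii)] if $t\le\frac12n\log n-2n\log\log n$, then $d_2(t)\to\infty$ and $\tv(t)\to1$;
\item[(iii)] $d_\infty(t)\to0$ if $t\ge n\log n+22n\log\log n$, and $d_\infty(t)\to\infty$ if $t\le n\log n-n\log\log n$.
\end{enumerate}
\end{thm}

No claim is made that the window $n\log\log n$ is optimal.

Write $1=\beta_0\ge\beta_1\ge\dots\ge0$ for the eigenvalues of $Q$. Subtracting the projection onto constants from $Q^t$ leaves a positive semidefinite matrix with constant diagonal. Its largest entry in absolute value lies on the diagonal, so
\begin{equation}\label{eq:spectral}
d_\infty(t)=\sum_{i\ge1}\beta_i^t\le\tr e^{-tH/n}-1,\qquad d_2(t)^2=\sum_{i\ge1}\beta_i^{2t}=d_\infty(2t).
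\end{equation}
Here and below, a trace with no subscript is taken in the regular representation.

\section{Exact Factorisations and the Spectral Gap}\label{sec:gt}

The Golden--Thompson inequality compares the exponential of a sum of two Hermitian matrices with the product of their exponentials. We need the following extension to any number of matrices, in the case of the Hilbert--Schmidt norm.

\begin{thm}[Sutter, Berta and Tomamichel, 2017, Cor.\ 3.3]\label{thm:sbt}
For Hermitian matrices $A_1,\dots,A_m$ of the same size,
\[
\log\big\|e^{A_1+\dots+A_m}\big\|_{\mathrm{HS}}\le\int_{-\infty}^{\infty}\log\big\|e^{(1+iy)A_1}\cdots e^{(1+iy)A_m}\big\|_{\mathrm{HS}}\,\rho(y)\,dy,
\]
where $\rho$ is the probability density $\rho(y)=\frac\pi2(\cosh(\pi y)+1)^{-1}$.
\end{thm}

Say that subgroups $K_1,\dots,K_m$ \emph{factorise} a finite group $G$ \emph{exactly} if multiplication $K_1\times\dots\times K_m\to G$ is a bijection. In this situation the integrand can be computed.

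\begin{prop}\label{prop:factor}
Suppose $K_1,\dots,K_m$ factorise $G$ exactly, and let $P_j$ be the average of the elements of $K_j$. Then, in the regular representation of $G$, for all $s\ge0$,
\[
\tr\exp\Big(-s\sum_{j=1}^m(1-P_j)\Big)\le\prod_{j=1}^m\big(1+(|K_j|-1)e^{-s}\big).
\]
\end{prop}

\begin{proof}
Take $A_j=-\frac s2(1-P_j)$, so the left side is $\|e^{A_1+\dots+A_m}\|_{\mathrm{HS}}^2$. With $z=e^{-(1+iy)s/2}$,
\[
e^{(1+iy)A_j}=P_j+z(1-P_j)\in\mathbb{C}[K_j].
\]
The coefficient vectors of $P_j$ and $1-P_j$ are orthogonal, with squared lengths $1/|K_j|$ and $1-1/|K_j|$. So the squared moduli of the coefficients of $e^{(1+iy)A_j}$ sum to $(1+(|K_j|-1)e^{-s})/|K_j|$.

When these $m$ elements are multiplied out, each group element arises exactly once. Hence the corresponding sum for their product is the product of these sums. Multiplying by $|G|=\prod_j|K_j|$ gives the squared Hilbert--Schmidt norm. It equals the claimed bound for every $y$, and Theorem \ref{thm:sbt} finishes the proof.
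\end{proof}

The group $C_j$ acts simply transitively on $\{1,\dots,j\}$, and $\mathfrak{S}_{j-1}$ is the stabiliser of $j$ in $\mathfrak{S}_j$. So $C_j,\mathfrak{S}_{j-1}$ factorise $\mathfrak{S}_j$ exactly. By induction $C_n,\dots,C_1$ factorise $\sn$ exactly, and therefore
\begin{equation}\label{eq:gt}
\tr e^{-sH}\le\prod_{j=1}^n\big(1+(j-1)e^{-s}\big)\le\exp\big(\tfrac12n^2e^{-s}\big).
\end{equation}

\begin{example}
For $n=3$, the operator $H$ has eigenvalues $0,1,2$ with multiplicities $1,3,2$. Thus $\tr e^{-sH}=(1+e^{-s})(1+2e^{-s})$, and the first inequality in \eqref{eq:gt} is an equality.
\end{example}

Fix $n$ and let $s\to\infty$. Then \eqref{eq:gt} gives $\tr e^{-sH}=1+O(e^{-s})$, so the eigenvalue $0$ of $H$ is simple and all the others are at least $1$. Conversely, let $\varphi$ be a function of the bottom card with mean zero. Then $R_j\varphi=\varphi$ for $j<n$ and $R_n\varphi=0$, so $H\varphi=\varphi$. This proves that $\beta_1=1-\frac1n$, with multiplicity at least $n-1$.

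By \eqref{eq:spectral}, it follows that $d_\infty(t)\ge(n-1)(1-\frac1n)^t$. This gives the divergence of $d_2$ and $d_\infty$ in Theorem \ref{thm:main}. (These single-card lower bounds go back to (Boardman, Rudolf and Saloff-Coste, 2022).) On its own, \eqref{eq:gt} shows that about $n\log n$ steps suffice in $\ell^2$. The next two sections gain the missing factor of two.

\section{Levels and Interval Swaps}\label{sec:levels}

Let $S^\lambda$ be the irreducible representation of $\sn$ indexed by the partition $\lambda$, and let $f^\lambda$ be its dimension. The \emph{level} of $\lambda$ is $n-\lambda_1$. Grouping the regular representation by level gives
\begin{equation}\label{eq:levels}
\tr e^{-sH}-1=\sum_{d=1}^{n-1}Z_d(s),\qquad Z_d(s):=\sum_{\lambda_1=n-d}f^\lambda\tr_{S^\lambda}e^{-sH}.
\end{equation}

Level $d$ can be seen by following $d$ cards. Let $X_d$ be the set of \emph{configurations} of $d$ distinguishable \emph{marked} cards, that is, of $d$-tuples of distinct positions. Let $M_d$ be the space of real functions on $X_d$, with $\|\varphi\|^2=\sum_x\varphi(x)^2$. A \emph{line} is a set of $n-d+1$ configurations obtained by fixing the positions of all marked cards but one. Let $M_d^0$ be the subrepresentation of functions which sum to zero on every line.

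Suppose $\lambda$ has level $d$, and put $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. By Young's rule (Sagan, 2001, Sec.\ 2.11), $S^\lambda$ occurs $f^{\bar\lambda}$ times in $M_d$ and does not occur in $M_{d-1}$. Summing over the position of one card is an equivariant map $M_d\to M_{d-1}$, so all these copies lie in $M_d^0$. Also $f^\lambda\le\binom ndf^{\bar\lambda}$, by choosing the first row of a standard tableau and then the rest. Hence
\begin{equation}\label{eq:young}
Z_d(s)\le\binom nd\tr_{M_d^0}e^{-sH}.
\end{equation}

The other tool of this section is a comparison in the manner of (Diaconis and Saloff-Coste, 1993). An \emph{$\ell$-swap} exchanges two disjoint intervals of $\ell$ positions, keeping the order within each and fixing all other positions.

\begin{lem}\label{lem:swap}
In any orthogonal representation of $\sn$, and for each $\ell\ge1$,
\[
\sum_{\ell\text{-swaps }\tau}\|\varphi-\tau\varphi\|^2\le32\,n\,\cale(\varphi).
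\]
Consequently $H\ge d/32$ on every $S^\lambda$ of level $d$.
\end{lem}

\begin{proof}
Write the deck as $AIBI'Z$, where $I$ and $I'$ are the intervals to be swapped, and $A$ and $B$ have lengths $a$ and $b$. The swap is the result of four exchanges of the two top packets:
\[
AIBI'Z\;\to\;BAII'Z\;\to\;ABII'Z\;\to\;BIAI'Z\;\to\;AI'BIZ.
\]
The packet sizes are $(a+\ell,b)$, $(b,a)$, $(a,b+\ell)$ and $(b+\ell,a+\ell)$. Call the exchanges $\theta^{(1)},\dots,\theta^{(4)}$. Each is a move, or is the identity if a packet is empty. The triangle and Cauchy--Schwarz inequalities give
\[
\|\varphi-\tau\varphi\|^2\le4\sum_{i=1}^4\|\varphi-\theta^{(i)}\varphi\|^2.
\]
For fixed $\ell$ and $i$, the packet sizes determine $(a,b)$, so each move arises as $\theta^{(i)}$ at most once. The sum over $\tau$ is therefore at most $16\sum_{k<j}\|\varphi-\theta_{k,j}\varphi\|^2$, which is at most $32n\cale(\varphi)$ by \eqref{eq:form}.

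The $1$-swaps are the transpositions. Their sum acts on $S^\lambda$ as the sum of the contents of $\lambda$ (Diaconis and Shahshahani, 1981). This is at most $\sum_i\binom{\lambda_i}2\le\frac12n(\lambda_1-1)$. So, for $\ell=1$, the left side is at least $\big(n(n-1)-n(\lambda_1-1)\big)\|\varphi\|^2=nd\|\varphi\|^2$.
\end{proof}

\section{Eigenvalues for Few Marked Cards}\label{sec:few}

From now on $n$ is sufficiently large, and
\[
L:=\log n,\qquad g:=\lceil L^5\rceil,\qquad D:=n/L^{20}.
\]
Throughout this section $1\le d\le D$. All implied constants are absolute; in particular they do not depend on $d$. There are two estimates to prove: Proposition \ref{prop:count} limits the number of small eigenvalues of $H$ on $M_d$, and Proposition \ref{prop:energy} bounds the smallest one on $M_d^0$.

\subsection*{Isolated clusters travel quickly}

Given a configuration $x$, list its marked positions as $x_1<\dots<x_d$, and add two \emph{walls} $x_0=0$ and $x_{d+1}=n+1$. The \emph{gaps} are the numbers $x_{i+1}-x_i$ for $0\le i\le d$. A gap is \emph{short} if it is at most $g$, and \emph{long} otherwise.

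\begin{defn}
A \emph{cluster} is a maximal set of consecutive marked cards joined by short gaps. It is \emph{free} if it has at most $L$ cards and is not joined to a wall by a short gap. Given $x$ and a free cluster $C$ of $x$, the associated \emph{fibre} consists of the configurations obtained by translating $C$, keeping the other marked cards fixed, to any place where it is again a free cluster.
\end{defn}

Parametrise a fibre $F$ by the position $p$ of the top card of its cluster. The cluster spans at most $Lg$ positions, so each wall and each other marked card rules out $O(Lg)$ values of $p$. Thus
\begin{equation}\label{eq:fibre}
n\geq|F|\ge n-O(dLg)\geq n\big(1-O(L^{-14})\big).
\end{equation}
Each configuration lies in at most $d$ fibres. Two distinct configurations lie in at most one common fibre, since the cards whose positions differ must form the cluster.

For $\varphi\in M_d$, let $\bar\varphi_F$ be its mean on $F$. Write $\|\cdot\|_F$ for the norm of the restriction to $F$, and put
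\[
\cald(\varphi):=\sum_F\|\varphi-\bar\varphi_F\|_F^2 .
\]

\begin{lem}\label{lem:fast}
For all $\varphi\in M_d$, we have $\cald(\varphi)\le O(L^{-4})\,\cale(\varphi)$.
\end{lem}

\begin{proof}
Call two configurations in a fibre $F$ \emph{far} if their parameters differ by more than $(L+2)g$. The sum of $(\varphi(x)-\varphi(x'))^2$ over all ordered pairs in $F$ is $2|F|\,\|\varphi-\bar\varphi_F\|_F^2$. Each $x\in F$ is far from all but at most $|F|/4$ members of $F$. So the pairs which are not far contribute at most $|F|\,\|\varphi-\bar\varphi_F\|_F^2$, and
\[
\sum_{\substack{x,x'\in F\\ \text{far}}}(\varphi(x)-\varphi(x'))^2\ge\frac n2\,\|\varphi-\bar\varphi_F\|_F^2 .
\]

Take a far pair $x,x'$, in which the cluster spans $[p,p+w]$ and $[p',p'+w]$ respectively. For any integers $0\le\alpha,\beta<g$, the intervals
\[
[p-\alpha,\,p+w+\beta]\quad\text{and}\quad[p'-\alpha,\,p'+w+\beta]
\]
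are disjoint, lie inside the deck, and contain none of the other marked cards. Swapping them takes $x$ to $x'$. So there are $g^2$ different $\ell$-swaps, with $\ell\le(L+2)g$, which take $x$ to $x'$. Sum over all fibres and apply Lemma \ref{lem:swap} for each $\ell$:
\[
g^2\cdot\frac n2\,\cald(\varphi)\le(L+2)g\cdot32n\,\cale(\varphi).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:count}
$\tr_{M_d}e^{-H}\le d!\,L^{11d}$.
\end{prop}

\begin{proof}
Let $K$ be the symmetric operator on $M_d$ with quadratic form $\cald$. Lemma \ref{lem:fast} gives $H\ge LK$, so $\tr_{M_d}e^{-H}\le\tr_{M_d}e^{-LK}$ by the min-max principle.

The matrix $e^{-LK}$ is the time-$L$ transition matrix of the following process: each free cluster, at the rings of its own rate-one Poisson clock, jumps to a uniform point of its current fibre. Jumps do not change the clusters, or which of them are free. Suppose $x$ has $c(x)$ free clusters. Each clock fails to ring with probability $e^{-L}=1/n$. Given all ring times and all earlier jumps, the last jump of a cluster returns it to its starting place with probability at most $2/n$, by \eqref{eq:fibre}. Summing over the set of clocks which ring,
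\[
e^{-LK}(x,x)\le(1/n+2/n)^{c(x)}.
\]

Now specify $x$ in three stages. First give the order of the marked cards and, for each gap, either its short value or the fact that it is long. There are at most $d!\,(g+1)^{d+1}$ choices. They determine the clusters, the number $c(x)$, and the positions of clusters joined to a wall. Next give the positions of the clusters with more than $L$ cards, in at most $n^{d/L}=e^d$ ways. Finally give the positions of the free clusters, in at most $n^{c(x)}$ ways. Therefore
\[
\sum_x(3/n)^{c(x)}\le d!\,(g+1)^{d+1}(3e)^d\le d!\,L^{11d}.\qedhere
\]
\end{proof}

\subsection*{The rate at which clusters break}

Say that the marked card at $x_i$ is \emph{tied} if the gap $x_{i+1}-x_i$ below it is short. This includes the gap to the bottom wall. Let $T(x)$ be the number of tied cards. Put $\varepsilon(x)=1$ if the top gap $x_1$ is short, and $\varepsilon(x)=0$ otherwise.

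Call a move $\theta_{k,j}$ \emph{deep} if $j>n/L$. The deep moves are closed under inversion, and have total rate $n(1-O(1/L))$. The total rate of the deep moves which cut slot $i$ is
\[
r(i)=\Big(1-\frac1i\Big)\mathbf 1_{i>n/L}+\sum_{\max(i,\,n/L)<j\le n}\frac1j .
\]
From this formula, and because each move cuts two slots,
\begin{equation}\label{eq:r}
1-\frac1L\le r(i)\le L,\qquad\frac1n\sum_{i=1}^nr(i)=2-O(1/L).
\end{equation}
Define
\[
S(x):=\varepsilon(x)+\sum_{x_i\text{ tied}}r(x_i).
\]

\begin{lem}\label{lem:hardy}
For all $\varphi\in M_d$,
\[
\cale(\varphi)\ge\Big(1-\frac2L\Big)\sum_xS(x)\varphi(x)^2-O(d/L)\,\|\varphi\|^2 .
\]
\end{lem}

\begin{proof}
We use the standard ground-state inequality, which goes back to Barta. For any positive function $V$ on $X_d$,
\[
2\varphi(x)\varphi(y)\le\frac{V(y)}{V(x)}\varphi(x)^2+\frac{V(x)}{V(y)}\varphi(y)^2.
\]
Keep only the deep moves in \eqref{eq:form}, and apply this to each term. Since a move and its inverse have the same rate,
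\[
\cale(\varphi)\ge\sum_xW(x)\varphi(x)^2,\qquad W(x):=\sum_{\theta_{k,j}\text{ deep}}\frac1j\Big(1-\frac{V(\theta_{k,j}x)}{V(x)}\Big).
\]
Choose
\[
V(x):=L^{T(x)}\big(1+\kappa\,\varepsilon(x)\big),\quad\text{where}\quad B:=9dg,\quad\kappa:=8L^2B/n\le1.
\]
It suffices to show that $W(x)\ge(1-2/L)S(x)-O(d/L)$ for every $x$.

Call slot $i$ \emph{busy} if $|i-x_m|\le g$ for some $0\le m\le d+1$, and \emph{quiet} otherwise. At most $B$ slots are busy. If $i$ is quiet, then the positions $i-g,\dots,i+g$ all lie in the deck and are unmarked.

Write the move $\theta_{k,j}$ as $AA'Z\to A'AZ$. Only the lowest marked card of $A$ and the lowest marked card of $A'$ can change between tied and untied. So $T$ increases by at most $2$. We need two further observations.
\begin{enumerate}
\item[(a)] \emph{Suppose $j$ is quiet, or that $k$ is quiet and $\varepsilon(x)=0$. Then neither of these two cards is tied after the move.} In the first case, the lowest marked card of $A'$ is followed by $g$ unmarked cards within $A'$, and $Z$ begins with $g$ unmarked cards. In the second case, $A$ both begins and ends with $g$ unmarked cards. In either case $T$ does not increase, and it decreases if $x$ has a tied card at position $k$ or $j$.
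\item[(b)] \emph{Suppose $k$ is quiet, and either $\varepsilon(x)=0$ or $j-k\ge g$. Then $\varepsilon=0$ after the move.} Indeed, the first $g$ cards of $A'A$ are then unmarked.
\end{enumerate}

\emph{Case $\varepsilon(x)=1$.} The deep moves with $j$ busy have total rate at most $B$, and multiply $V$ by at most $L^2$. By (a), the others do not increase $V$. The deep moves which cut a busy slot or have $j-k<g$ have total rate at most $(B+g)L=o(n)$. So the remaining deep moves have total rate at least $n/2$, and by (a) and (b) they divide $V$ by at least $1+\kappa$. Hence
\[
W(x)\ge\kappa n/4-L^2B=L^2B\ge dL+1\ge S(x).
\]

\emph{Case $\varepsilon(x)=0$.} Moves which cut two quiet slots do not increase $V$, by (a) and (b). Deep moves which cut two busy slots have total rate at most $B^2L/n$, and multiply $V$ by at most $2L^2$. Deep moves which cut exactly one busy slot have total rate at most $BL$, and by (a) they multiply $V$ by at most $1+\kappa$.

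Among moves of this last kind, those whose busy slot lies directly below a tied card multiply $V$ by at most $2/L$. Their total rate is at least $S(x)-2B^2L/n$. Altogether,
\[
W(x)\ge\Big(1-\frac2L\Big)\Big(S(x)-\frac{2B^2L}n\Big)-\kappa BL-\frac{2L^3B^2}n .
\]
Each error term is $O(L^3B^2/n)=O(L^{13}d^2/n)$, and this is $O(d/L)$ because $d\le D$.
\end{proof}

A pair of neighbours contributes about $2$ to $S$ on average, so about $1$ per card. A solitary card contributes nothing, but a slowly varying function in $M_d^0$ can put little weight on solitary cards. The next proof makes both statements precise.

\begin{prop}\label{prop:energy}
On $M_d^0$, we have $H\ge d\,(1-O(1/L))$.
\end{prop}

\begin{proof}
Give each free cluster $C$ a \emph{deficit} $u(C)$. If $C$ is a single card, put $u(C)=1$. Otherwise put $u(C)=2-r(p)$, where $p$ is the position of its top card. We claim that
\begin{equation}\label{eq:deficit}
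S(x)\ge d-\frac{2d}L-\sum_{C\text{ free}}u(C).
\end{equation}
To see this, credit the term $\varepsilon(x)$ to the highest cluster, and consider a cluster of $m$ cards. It has at least $m-1$ tied cards, each contributing at least $1-1/L$ by \eqref{eq:r}. If it is joined to a wall, there is one more term, so it contributes at least $m(1-1/L)$. If $m>L$, it contributes at least $m(1-1/L)^2$. If it is free and $m\ge2$, it contributes at least $r(p)+(m-2)(1-1/L)\ge m-m/L-u(C)$. A free single card contributes $0=m-u(C)$. Summing proves \eqref{eq:deficit}.

Now let $\varphi\in M_d^0$. On a fibre $F$, regard the deficit of the moving cluster as a function $u$ of the configuration. We bound $\sum_{x\in F}u(x)\varphi(x)^2$ for the two kinds of fibre.

If the cluster has at least two cards, then $|u|\le L$, and the mean of $u$ over $F$ is $O(1/L)$ by \eqref{eq:fibre} and \eqref{eq:r}. Write $\varphi^2=\bar\varphi_F^2+(\varphi-\bar\varphi_F)(\varphi+\bar\varphi_F)$, and note that $|F|\bar\varphi_F^2\le\|\varphi\|_F^2$. This gives
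\begin{align*}
\sum_{x\in F}u(x)\varphi(x)^2&\le O(1/L)\|\varphi\|_F^2+2L\,\|\varphi-\bar\varphi_F\|_F\,\|\varphi\|_F\\
&\le O(1/L)\|\varphi\|_F^2+L^3\|\varphi-\bar\varphi_F\|_F^2 .
\end{align*}

If the cluster is a single card, then $F$ lies in a line $\Lambda$, and $\varphi$ sums to zero on $\Lambda$. By Cauchy--Schwarz and \eqref{eq:fibre},
\[
|F|\,\bar\varphi_F^2=\frac1{|F|}\Big(\sum_{x\in\Lambda\setminus F}\varphi(x)\Big)^2\le\frac{|\Lambda\setminus F|}{|F|}\,\|\varphi\|_\Lambda^2\le\frac1L\,\|\varphi\|_\Lambda^2 .
\]
Since $u=1$ here, $\sum_{x\in F}u(x)\varphi(x)^2\le\frac1L\|\varphi\|_\Lambda^2+\|\varphi-\bar\varphi_F\|_F^2$.

Each configuration lies in at most $d$ fibres and in exactly $d$ lines, and each line contains only one single-card fibre. Summing over fibres and using Lemma \ref{lem:fast},
\[
\sum_x\varphi(x)^2\sum_{C\text{ free}}u(C)\le O(d/L)\|\varphi\|^2+L^3\cald(\varphi)\le O(d/L)\|\varphi\|^2+O(1/L)\,\cale(\varphi).
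\]
Together with \eqref{eq:deficit} and Lemma \ref{lem:hardy}, this yields $(1+O(1/L))\,\cale(\varphi)\ge d\,(1-O(1/L))\|\varphi\|^2$.
\end{proof}

\section{Locating the Cutoff}\label{sec:proof}

\subsection*{The upper bound}

Put $s=L+22\log L$. By \eqref{eq:spectral} and \eqref{eq:levels}, the upper bounds in Theorem \ref{thm:main} all follow if $\sum_{d\ge1}Z_d(s)\to0$.

For $d\le D$, combine \eqref{eq:young} with Propositions \ref{prop:energy} and \ref{prop:count}:
\[
Z_d(s)\le\binom nd\,e^{-(s-1)d(1-O(1/L))}\tr_{M_d}e^{-H}\le\big(nL^{11}e^{-s+O(1)}\big)^d=\big(O(L^{-11})\big)^d .
\]
These levels contribute $O(L^{-11})$ in total.

On the levels $d>D$, every eigenvalue of $H$ is at least $D/32$, by Lemma \ref{lem:swap}. Put $s_0=L+20\log L$, so that $\tr e^{-s_0H}\le e^{D/2}$ by \eqref{eq:gt}. Then
\[
\sum_{d>D}Z_d(s)\le e^{-(s-s_0)D/32}\tr e^{-s_0H}\le\exp\Big(-\frac{D\log L}{16}+\frac D2\Big)\to0 .
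\]

\subsection*{The lower bound}

It remains to show that $\tv(t)\to1$ in part (ii). The test statistic counts neighbours which have never been separated, as in the analysis of random reversals by (Durrett, 2003). Call two initially adjacent cards an \emph{intact pair} for as long as no move has cut the slot between them. Slots near the top are cut much more often than average, so we must check that intact pairs do not linger there. Put $b=\lceil L^2\rceil$.

\begin{lem}\label{lem:hazard}
An intact pair, in any slot, is cut during the next $b$ steps with probability at most $2(b+2L)/n$.
\end{lem}

\begin{proof}
Let $\gamma(i)$ be the probability that one step cuts slot $i$. Then
\[
\gamma(i)=\frac1n\Big(\frac{i-1}i+\sum_{j>i}\frac1j\Big)\le\frac{1+\log(n/i)}n\le\frac1i,\qquad\sum_i\gamma(i)\le2 .
\]
In particular, each of the first two steps cuts the pair with probability at most $(1+L)/n$.

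Let the pair start in slot $i$, and let $m\ge2$. Condition on the depths chosen in the first $m$ steps, and call their maximum $J$. We claim that the pair is first cut at step $m+1$ with conditional probability at most $2/J$.

If $J\le i$, then the pair, if intact, is still in slot $i$, and $\gamma(i)\le1/J$. If $J>i$, consider the first step of depth $J$. Just before it, the pair, if intact, lies among the top $J$ cards. These are rotated uniformly, so afterwards the probability that the pair is intact and in any given slot is at most $1/J$. Each later rotation is independent of the earlier ones and carries uncut slots injectively to slots, so it preserves this bound. Since $\sum_i\gamma(i)\le2$, the claim follows.

Finally, $J/n$ stochastically dominates the maximum of $m$ independent uniform variables on $[0,1]$. Hence $\mathbb E[1/J]\le\frac1n\cdot\frac m{m-1}$, and the required probability is at most
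\[
\frac{2(1+L)}n+\frac2n\sum_{m=2}^{b-1}\Big(1+\frac1{m-1}\Big)\le\frac2n\,(b+L+\log b)\le\frac2n\,(b+2L).\qedhere
\]
\end{proof}

Let $N_m$ be the number of intact pairs after $mb$ steps, so $N_0=n-1$. The loss $\Delta=N_m-N_{m+1}$ lies between $0$ and $2b$. By Lemma \ref{lem:hazard}, its expectation given the past is at most $2(b+2L)N_m/n$. As long as $N_m\ge L^3$,
\[
\frac1{N_{m+1}}-\frac1{N_m}\le\frac{\Delta}{N_m^2\,(1-2b/L^3)},
\]
and so
\[
\mathbb E\Big[\frac1{N_{m+1}}\;\Big|\;\text{past}\Big]\le\frac{1+\eta}{N_m},\qquad\text{where}\quad\eta=\frac{2b}n\big(1+O(1/L)\big).
\]
Stop the sequence when it first falls below $L^3$; it is still positive at that time. Markov's inequality for the reciprocal of the stopped sequence gives
\[
\mathbb P(N_m<L^3)\le\frac{L^3e^{m\eta}}{n-1}.
\]

Take the least $m$ with $mb\ge\frac12nL-2n\log L$. Then $m\eta=L-4\log L+O(1)$, so this probability is $O(1/L)$. Thus, with probability $1-O(1/L)$, at least $L^3$ cards are directly followed by their original successor after $mb$ steps. In a uniformly random deck the expected number of such cards is $(n-1)/n$, so the same event has probability at most $L^{-3}$. Hence $\tv(mb)\ge1-O(1/L)$. As $\tv$ is non-increasing in $t$, this completes the proof of Theorem \ref{thm:main}.

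\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}}
\item Aldous, D. and P. Diaconis (1986). ``Shuffling cards and stopping times''. \emph{Amer. Math. Monthly} 93, pp.\ 333--348.
\item Andersen, H. C. and P. Diaconis (2007). ``Hit and run as a unifying device''. \emph{J. Soc. Fr. Stat.} 148, pp.\ 5--28.
\item Boardman, S., D. Rudolf and L. Saloff-Coste (2022). ``The hit-and-run version of top-to-random''. \emph{J. Appl. Probab.} 59, pp.\ 860--879.
\item Diaconis, P., J. A. Fill and J. Pitman (1992). ``Analysis of top to random shuffles''. \emph{Combin. Probab. Comput.} 1, pp.\ 135--155.
\item Diaconis, P. and L. Saloff-Coste (1993). ``Comparison techniques for random walk on finite groups''. \emph{Ann. Probab.} 21, pp.\ 2131--2156.
\item Diaconis, P. and M. Shahshahani (1981). ``Generating a random permutation with random transpositions''. \emph{Z. Wahrsch. Verw. Gebiete} 57, pp.\ 159--179.
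\item Durrett, R. (2003). ``Shuffling chromosomes''. \emph{J. Theoret. Probab.} 16, pp.\ 725--750.
\item Sagan, B. E. (2001). \emph{The Symmetric Group}. 2nd ed. Graduate Texts in Mathematics 203. Springer.
\item Sutter, D., M. Berta and M. Tomamichel (2017). ``Multivariate trace inequalities''. \emph{Comm. Math. Phys.} 352, pp.\ 37--58.
\end{list}

\end{document}
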